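\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fR}{\mathfrak R}
\newcommand{\sA}{\mathsf A}
\newcommand{\bv}{\mathbf v}
\newcommand{\bV}{\mathbf V}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
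\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Band invariants of all orders]{Band invariants of all orders for the Dirichlet to Neumann operator on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of the Dirichlet to Neumann operator of $-\Delta+q$ in the unit ball of $\R^d$ cluster around the integers. For $d=3$ and smooth $q$, P\'erez-Esteva, Uribe and Villegas-Blas gave formulas for the first three coefficients (band invariants) of the asymptotic distribution in the clusters. We give a closed formula for all the band invariants in every dimension $d\ge2$. We reduce the first four to short geometric expressions, which correct the earlier third one. We also prove that the expansion holds to order $N$ as soon as $q$ is of class $C^N$ near the boundary, with remainders that are optimal on the H\"older scale. The proof rests on the fact that certain traces are rational functions of the cluster number, with a reflection symmetry.
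\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and background}

Let $\B\subset\R^d$, $d\ge2$, be the unit ball, $\Sp$ its boundary, and $q\in L^\infty(\B)$ a real potential. Throughout, the Dirichlet realization of $-\Delta+q$ is assumed to be invertible, with inverse $\mathcal R_q$. The Dirichlet to Neumann operator is
\[
\Lambda_qf=\partial_ru|_{\Sp},\qquad\text{where }(-\Delta+q)u=0,\quad u|_\Sp=f .
\]
Let $\cH_k\subset L^2(\Sp)$ be the space of spherical harmonics of degree $k$, $d_k$ its dimension and $\Pi_k$ the orthogonal projector onto it. Then $\Lambda_0=k$ on $\cH_k$. We set
\[
\nu=\frac{d-2}2,\qquad A=\Lambda_0+\nu,\qquad \kappa=k+\nu,\qquad h=\frac1{2\kappa}=\frac1{2k+d-2},
\]
so that $A^2=\Delta_\Sp+\nu^2$, where $\Delta_\Sp\ge0$ is the spherical Laplacian. The following standard fact is proved in Appendix \ref{app:clusters}.

\begin{proposition}\label{prop:clusters}
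Apart from finitely many eigenvalues, the spectrum of $\Lambda_q$ consists, with multiplicities, of clusters
\[
k+h\,x_{k,j},\qquad j=1,\dots,d_k,\quad k\ge k_0,
\]
where the numbers $x_{k,1}\le\dots\le x_{k,d_k}$ are uniformly bounded.
\end{proposition}

For smooth $q$, the theory of Weinstein and Guillemin \cite{W,G} (see also \cite{CdV,Wi}) shows that the distribution of the $x_{k,j}$ has a complete asymptotic expansion as $k\to\infty$. Its coefficients are the \emph{band invariants}. P\'erez-Esteva, Uribe and Villegas-Blas \cite[Theorem 1.7]{PUV} gave formulas for the first three when $d=3$, by means of the symbol calculus that Uribe \cite{U} had built for Schr\"odinger operators on spheres. To our knowledge this is as far as the computation has been taken for non-radial potentials. For radial ones each cluster is a single eigenvalue and much more is known; see \cite{BCMM,DKN}.

Here we compute all the band invariants in all dimensions, and we determine the H\"older regularity of $q$ needed for each of them to exist.

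\subsection{The main results}

The formulas are simplest in terms of
\[
V(t,\omega)=e^{-2t}q(e^{-t}\omega),\qquad V_i=\partial_t^iV|_{t=0}=(-2-r\partial_r)^iq\big|_\Sp .
\]
We write $\bV=(V_0,V_1,V_2,\dots)$ and $\check\bV=(V_0,-V_1,V_2,\dots)$, and $C^{N,0}=C^N$.

\begin{theorem}\label{thm:exp}
Let $N\ge0$ be an integer and $0\le\alpha\le1$. Suppose that $q\in L^\infty(\B)$ is of class $C^{N,\alpha}$ in a neighborhood of $\Sp$ in $\overline\B$. There are compactly supported distributions $\beta_0,\dots,\beta_N$ such that, for all $\varphi\in C^\infty(\R)$,
\begin{equation}\label{eq:exp}
\frac1{d_k}\sum_{j=1}^{d_k}\varphi(x_{k,j})=\sum_{\ell=0}^N\beta_\ell(\varphi)h^\ell+
\begin{cases}o(h^N),&\alpha=0,\\ O(h^{N+\alpha}),&\alpha>0.\end{cases}
\end{equation}
The number $\beta_\ell(\varphi)$ is a continuous function of $(V_0,\dots,V_\ell)\in\prod_iC^{\ell-i}(\Sp)$, and
\begin{equation}\label{eq:parity}
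\beta_\ell[\check\bV]=(-1)^\ell\beta_\ell[\bV].
\end{equation}
The result is sharp. For $\alpha>0$ the remainder need not be $o(h^{N+\alpha})$, and for each $N\ge1$ there is a potential of class $C^{N-1,1}$ near $\Sp$ with no expansion up to $o(h^N)$.
\end{theorem}

By continuity it is enough to compute the $\beta_\ell$ for smooth $q$. View $g\in O(d)$ as an orthonormal frame $(\xi,\eta,e_1,\dots,e_{d-2})$, and put
\[
z=\xi+\ii\eta,\qquad\gamma(\theta)=\xi\cos\theta+\eta\sin\theta,\qquad \hat f=\frac1{2\pi}\int_0^{2\pi}f(\gamma(\theta))\,d\theta .
\]
The Radon transform $\hat f$ is a function on the space $\cO=O(d)/(SO(2)\times O(d-2))$ of oriented great circles. The spaces $\Sp$, $O(d)$ and $\cO$ carry their invariant probability measures.

Let $\mathcal M$ be the space of formal power series in $y=(y_1,\dots,y_{d-2})$ whose coefficients are smooth $2\pi$-periodic functions of $\theta$. For $f\in C^\infty(\Sp)$ define $f^\sharp\in\mathcal M$ by Taylor expansion of
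\[
f^\sharp(\theta,y)=f\Big(\gamma(\theta)+\sum_jy_je_j-\tfrac12|y|^2e^{-\ii\theta}z\Big).
\]
Any smooth extension of $f$ may be used, because the argument $x$ satisfies $x\cdot x=1$. On $\mathcal M$ let $E=-\ii\partial_\theta+y\cdot\partial_y$, let $\Pi$ be the spectral projector onto $\ker E$, and let $\Delta_y=\sum_j\partial_{y_j}^2$. Define the following formal power series in $h$:
\begin{gather}
\sA=\tfrac12+hE,\qquad B=\sum_{j\ge0}\frac{(-h\Delta_y/2)^j}{j!}\prod_{l=1}^j\frac1{1+2h(E-l)},\qquad v(\tau)=\sum_{i\ge0}\frac{(h\tau)^i}{i!}B^{-1}V_i^\sharp B,\notag\\
G_\lambda(\tau,\tau')=h^2\,\frac{e^{-|\tau-\tau'|\sA}-e^{-(\tau+\tau')\sA}}{2\sA}+h\,e^{-(\tau+\tau')\sA}\frac{1-\Pi}{E-h\lambda},\notag\\
F(\lambda)=\sum_{n\ge0}(-1)^n\int_{\R_+^{n+1}}e^{-(\tau_0+\tau_n)/2}\,\Pi v(\tau_0)G_\lambda(\tau_0,\tau_1)v(\tau_1)\cdots G_\lambda(\tau_{n-1},\tau_n)v(\tau_n)\Pi\,d\tau.\label{eq:F}
\end{gather}
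In each order in $h$ the integrals are elementary. For an operator $X$ on $\mathcal M$, let $\langle X\rangle$ be the value at $y=0$ of $\Pi X1$.

\begin{theorem}\label{thm:all}
Let $q$ be smooth near $\Sp$. For all $d\ge2$ and $\varphi\in C^\infty(\R)$,
\begin{equation}\label{eq:all}
\sum_{\ell\ge0}\beta_\ell(\varphi)h^\ell=\int_{O(d)}\sum_{p\ge0}\frac1{p!}\,\partial_\lambda^p\Big[\varphi(\lambda)\big\langle(1-\partial_\lambda F(\lambda))(F(\lambda)-\hat q)^p\big\rangle\Big]_{\lambda=\hat q}\,dg .
\end{equation}
Only $p\le2\ell$ in \eqref{eq:all} and $n\le\ell$ in \eqref{eq:F} contribute to $\beta_\ell$. The distribution $\beta_\ell$ has order at most $\ell$, and this bound is attained for every $\ell$.
\end{theorem}

The bound on the order was observed in \cite{PUV} for $d=3$ and $\ell\le2$.

To write the first invariants geometrically, let $Z_1,\dots,Z_{d-2}$ be the left-invariant complex vector fields on $O(d)$ determined by
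\[
Z_jz=2e_j,\qquad Z_j\bar z=0,\qquad Z_je_i=-\delta_{ij}\bar z .
\]
Let $n_a(f)\in\mathbb C^{d-2}$ be the coefficient of $e^{\ii a\theta}$ in the normal gradient $(\partial_{e_j}f(\gamma(\theta)))_j$. For real functions $f$ on $\Sp$ and $u$ on $\cO$, define symmetric bilinear expressions, with values in functions on $\cO$, by
\begin{align*}
W(f,f)&=-\sum_{a\ne0}\frac{|n_{a-1}(f)|^2}{a},\\
\cC(u,u)&=\frac1{24}\sum_{i,j}\big(|Z_iZ_ju|^2-|Z_i\bar Z_ju|^2\big)+\frac{5-d}6\sum_j|Z_ju|^2 .
\end{align*}
For $d=3$, $\cO$ is the unit two-sphere and $\cC(u,u)=\frac13|\nabla u|^2-\frac16\det\nabla^2u$. Finally, set
\begin{gather*}
b_0=\hat V_0=\hat q,\qquad b_1=\hat V_1,\qquad b_2=\hat V_2+\widehat{V_0^2}-2b_0^2+W(V_0,V_0),\\
b_3=\hat V_3+2\widehat{V_0V_1}-6b_0b_1+2W(V_0,V_1).
\end{gather*}

\begin{theorem}\label{thm:four}
For all $d\ge2$, with $q$ of class $C^\ell$ near $\Sp$ in the formula for $\beta_\ell$,
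\begin{align*}
\beta_0(\varphi)&=\int_\cO\varphi(b_0),\qquad\qquad\beta_1(\varphi)=\int_\cO\varphi'(b_0)b_1,\\
\beta_2(\varphi)&=\int_\cO\Big\{\varphi'(b_0)b_2+\varphi''(b_0)\big(\tfrac12b_1^2+\cC(b_0,b_0)\big)\Big\},\\
\beta_3(\varphi)&=\int_\cO\Big\{\varphi'(b_0)b_3+\varphi''(b_0)\big(b_1b_2+2\cC(b_0,b_1)\big)+\varphi'''(b_0)\big(\tfrac16b_1^3+b_1\cC(b_0,b_0)\big)\Big\}.
\end{align*}
\end{theorem}

\begin{remark}
In \cite{PUV} the shifts $\mu_{k,j}=hx_{k,j}$ are multiplied by $k$, and the expansion is in powers of $1/k$. Since $k\mu_{k,j}=(\frac12-\nu h)x_{k,j}$, Taylor's formula converts one normalization into the other. The third invariant, as printed in the arXiv version of \cite{PUV}, needs correction. For $d=3$ and a constant potential $c$, the power series of the solutions gives
\[
\mu_{k,j}=\frac c{2k+3}-\frac{c^2}{(2k+3)^2(2k+5)}+O(k^{-5}).
\]
The coefficient of $k^{-2}$ in $k\mu_{k,j}$ is therefore $\frac18(9c-c^2)$. This agrees with Theorem \ref{thm:four}, whereas \cite[Theorem 1.7]{PUV} gives $\frac18(\frac{307}{32}c+2c^2)$.
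\end{remark}

The classical problem of \cite{W,G,U} is contained in ours as the case in which $V$ does not depend on $t$.

\begin{corollary}\label{cor:schr}
Let $U\in C^{N,\alpha}(\Sp)$ be real, and let $k(k+d-2)+\tilde x_{k,j}$ be the eigenvalues in the $k$-th cluster of $\Delta_\Sp+U$. Then $d_k^{-1}\sum_j\varphi(\tilde x_{k,j})$ has an expansion in even powers of $h$, with the remainder of \eqref{eq:exp}. If $N\ge2$, the coefficient of $h^2$ is
\[
\int_\cO\Big\{\varphi'(\hat U)\big(\widehat{U^2}-\hat U^2+W(U,U)\big)+\varphi''(\hat U)\,\cC(\hat U,\hat U)\Big\}.
\]
\end{corollary}

\subsection{Outline of the proof}

\subsubsection{An effective operator}
In Section \ref{sec:Q} we identify the $x_{k,j}$, up to the required error, with the eigenvalues of an operator $Q_k$ on $\cH_k$ that is polynomial in the boundary data. The construction combines the Riccati equation for the Dirichlet to Neumann operator \cite{LU} with the perturbation series of Bloch and des Cloizeaux \cite{Bl,dC}.

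\subsubsection{The polynomial method}
For polynomial data the normalized traces of the powers of $Q_k$ are rational in $\kappa$, and $\kappa\mapsto-\kappa$ corresponds to $\bV\mapsto\check\bV$. Bounds at the points of $\nu+\Z$ then control the Taylor expansion at infinity. This strategy, and the use of Chebyshev series to reach smooth $\varphi$, come from the work of Chen, Garza-Vargas, Tropp and van Handel on random matrices \cite{CGTV}. The idea of improving the exponent through a symmetry that changes the sign of the large parameter is from \cite{CGV}. In Section \ref{sec:exp} we combine it with a dyadic decomposition of the potential, in which rotation invariance doubles the rate of decay.

\subsubsection{Berezin symbols}
As in \cite{U,PUV}, we write traces as integrals of Berezin symbols. In Section \ref{sec:all} we compute these symbols exactly, in complex coordinates in which the Laplacian is triangular, and Lagrange inversion gives Theorem \ref{thm:all}. Theorem \ref{thm:four} and Corollary \ref{cor:schr} are proved in Section \ref{sec:four}. The appendices contain the proofs of a sampling lemma and of Proposition \ref{prop:clusters}.

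\medskip
We write $\tr=d_k^{-1}\operatorname{Tr}$ for the normalized trace on $\cH_k$. A polynomial on $\Sp$ is the restriction of a polynomial on $\R^d$. Constants $C$ may depend on $d$, $N$, $\alpha$ and $q$, but never on $k$.

\section{The effective operator}\label{sec:Q}

With $r=e^{-t}$ and $u=r^{-\nu}w$ one has
\begin{equation}\label{eq:cyl}
(-\Delta+q)u=r^{-\nu-2}(-\partial_t^2+A^2+V)w,\qquad\partial_ru|_\Sp=-(\nu w+\partial_tw)|_{t=0}.
\end{equation}
Let $\cP:L^2(\Sp)\to L^2(\B,r^{d-1}dr\,d\omega)$ be harmonic extension, so that $\cP^*\cP=(2\Lambda_0+d)^{-1}$. The solution operator of the Dirichlet problem for $-\Delta+q$ is $(1-\mathcal R_qq)\cP$. Hence Green's formula gives, for $u\in H^2(\B)$,
\begin{equation}\label{eq:green}
\Lambda_q(u|_\Sp)-\partial_ru|_\Sp=\cP^*(1-q\mathcal R_q)(-\Delta+q)u .
\end{equation}

\subsection{Definition of $Q_k$}\label{sec:defQ}
Fix $k\ge1$. We give the following operators on the sphere the names of the operators on $\mathcal M$ to which they will correspond:
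\[
E=\Lambda_0-k,\qquad\Pi=\Pi_k,\qquad\sA=hA=\tfrac12+hE .
\]
Put also $\pi_a=\Pi_{k+a}$ and $R=\sum_{a\ne0}a^{-1}\pi_a$. In this subsection all operators, including multiplications, are compressed to $\cE_k=\bigoplus_{|a|\le k/2}\cH_{k+a}$. There $\frac14\le\sA\le\frac34$, so
\[
\cK X=\int_0^\infty e^{-\tau\sA}Xe^{-\tau\sA}d\tau=\sum_{a,b}\frac{\pi_aX\pi_b}{1+h(a+b)}
\]
has norm at most $2$ on every Schatten class $S_p$, $1\le p\le\infty$.

Let $\bv=(v_0,\dots,v_N)$ be bounded real functions on $\Sp$, let $v(\tau)=\sum_iv_i\tau^i/i!$, and let $\ve$ be a formal parameter. The equation
\begin{equation}\label{eq:sigma}
\sigma=\sum_{j\ge0}\cK^{j+1}\partial_\tau^j(v-\ve^2\sigma^2)
\end{equation}
determines a series $\sigma=\sum_n\ve^{2n}\sigma_n(\tau)$, where the $\sigma_n$ are polynomials in $\tau$ with self-adjoint coefficients. It solves the Riccati equation $\sA\sigma+\sigma\sA-\sigma'+\ve^2\sigma^2=v$. Therefore, for $f\in\cE_k$, the series $w=\sum_n\ve^{2n}w_n$ defined by
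\begin{equation}\label{eq:w}
w'=-(\sA+\ve^2\sigma)w,\quad w(0)=f,\qquad\text{satisfies}\qquad-w''+\sA^2w+\ve^2vw=0 .
\end{equation}
By Duhamel's formula, $\|w_n(\tau)\|+\|w_n'(\tau)\|\le C_ne^{-\tau/5}\|f\|$ for $\bv$ in a bounded set of $L^\infty$.

Next put $T=\ve\sigma(0)$, and define series $\Omega:\cH_k\to\cE_k$ and $M:\cH_k\to\cH_k$ recursively by
\[
\Omega=\Pi+R(\Omega M-T\Omega),\qquad M=\Pi T\Omega .
\]
Then $\Pi\Omega=\Pi$ and $(E+T)\Omega=\Omega M$. With $\Gamma=\Omega^*\Omega=1+O(\ve)$, set
\[
\cU=\Omega\Gamma^{-1/2},\qquad\sum_{n\ge0}\ve^nQ^{(n)}=\ve^{-1}\Gamma^{1/2}M\Gamma^{-1/2},\qquad Q_k(\bv)=\sum_{n=0}^Nh^nQ^{(n)} .
\]
We have
\begin{equation}\label{eq:intertw}
\cU^*\cU=1,\qquad(E+T)\,\cU=\cU\sum_n\ve^{n+1}Q^{(n)},
\end{equation}
so $Q_k(\bv)$ is self-adjoint. The construction has the following properties.
\begin{itemize}
\item[(a)] $Q^{(n)}$ is a finite expression, whose form does not depend on $k$, built from the $v_i$, $\Pi$ and $R$ by linear combinations, products and applications of $\cK$. Its degree in $\bv$ is at most $n+1$. The same holds for the coefficient of $\ve^{n+1}$ in $\cU$.
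\item[(b)] $Q^{(0)}=\Pi(v_0+\dots+v_N)\Pi$.
\item[(c)] The number of factors $R$ in each term of $Q^{(n)}$ has the parity of $n$. Indeed, $(\ve,R)\mapsto(-\ve,-R)$ changes the signs of $T$ and $M$ and preserves $\Omega$.
\end{itemize}

\subsection{Comparison with the clusters}

\begin{lemma}\label{lem:quasi}
For each large $k$, let $Q$ be a self-adjoint operator on a space of dimension $d_k$, and let $X$ map that space into the domain of $\Lambda_q$. Suppose that $\|Q\|=O(1)$, $X^*X=1+o(1)$ and
\[
(\Lambda_q-k)X-hXQ=\cP^*\,O(h^{1/2}\omega_k)+O(h\omega_k),
\]
where $\omega_k$ is bounded. Then the ordered eigenvalues of $Q$ are $x_{k,j}+O(\omega_k)$, uniformly in $j$.
\end{lemma}

\begin{proof}
Let $P_k$ be the spectral projector of the $k$-th cluster. Since $(\Lambda_q-k)X=o(1)$, we have $(1-P_k)X=o(1)$. Thus $P_kX=U\rho$, with $U$ unitary onto the range of $P_k$ and $\rho=\rho^*=1+o(1)$. As $\Lambda_q-\Lambda_0$ is bounded, $\cP^*\cP\le C(\Lambda_q+C)^{-1}$, whence $\|P_k\cP^*\|\le Ch^{1/2}$. So $H=h^{-1}U^*(\Lambda_q-k)U$ satisfies $H\rho-\rho Q=O(\omega_k)$. Adding the adjoint gives $(H-Q)\rho+\rho(H-Q)=O(\omega_k)$, and hence $H-Q=O(\omega_k)$. The eigenvalues of $H$ are the $x_{k,j}$.
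\end{proof}

Let $q$ be as in Theorem \ref{thm:exp} and put $s=N+\alpha$. Let $\cS_j=\chi(2^{-j}\Lambda_0)$, where $\chi$ is smooth and real, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. We use the following standard facts \cite[Chapters 2 and 4]{DX}. The $\cS_j$ are uniformly bounded on $C(\Sp)$. If $f\in C^{n,\alpha}$, then $\|f-\cS_jf\|_\infty$ is $O(2^{-j(n+\alpha)})$, and it is $o(2^{-jn})$ when $\alpha=0$ (Jackson). The rotation fields $x_a\partial_b-x_b\partial_a$ have norm at most $L$ on polynomials of degree at most $L$, both in $L^\infty$ and in $L^2$ (Bernstein). Define
\[
\bv^j=(h^i\cS_jV_i)_{0\le i\le N},
\]
and let $J=J(k)$ be the largest integer with $(N+2)2^{J+1}\le k/4$.

\begin{proposition}\label{prop:red}
The ordered eigenvalues of $Q_k(\bv^J)$ are $x_{k,j}+O(\omega_k)$, where $\omega_k=h^s$ if $\alpha>0$, and $\omega_k=o(h^N)$ if $\alpha=0$.
\end{proposition}

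\begin{proof}
Take $\bv=\bv^J$, and let $V$ be of class $C^{N,\alpha}$ for $0\le t\le2t_0$. By Taylor's formula and Jackson's inequality,
\[
|V(h\tau)-v(\tau)|\le C\omega_k(1+\tau)^{N+1}\qquad(0\le h\tau\le2t_0),
\]
with $\omega_k\ge h^{N+1}$ as in the statement. For $f\in\bigoplus_{|a|\le k/4}\cH_{k+a}$ put
\[
\tilde w(t)=\chi(t/t_0)\sum_{n=0}^{N+1}h^{2n}w_n(t/h).
\]
By the choice of $J$, the compression to $\cE_k$ does not affect the products $vw_n$, $n\le N+1$. By \eqref{eq:w}, $(-\partial_t^2+A^2+V)\tilde w$ equals $(V-v)\tilde w+\chi h^{2N+2}vw_{N+1}$, up to exponentially small terms due to the cutoff. Its norm in $L^2(dt\,d\omega)$ is thus $O(h^{1/2}\omega_k)\|f\|$. Now \eqref{eq:cyl} and \eqref{eq:green} give
\begin{equation}\label{eq:approxDN}
(\Lambda_q-k)f=\Big(E+\sum_{n=0}^Nh^{2n+1}\sigma_n(0)\Big)f+\cP^*\,O(h^{1/2}\omega_k)f .
\end{equation}
Let $X$ be the series $\cU$, truncated after the term of order $N+1$ and evaluated at $\ve=h$. Its range consists of such $f$. By \eqref{eq:intertw} and \eqref{eq:approxDN},
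\[
(\Lambda_q-k)X-hXQ_k=\cP^*O(h^{1/2}\omega_k)+O(h^{N+2}),
\]
and Lemma \ref{lem:quasi} applies.
\end{proof}

\section{The expansion under optimal regularity}\label{sec:exp}

\subsection{Rationality and reflection}
By a \emph{word} we mean an operator
\begin{equation}\label{eq:word}
\Pi f_n\pi_{a_{n-1}}f_{n-1}\cdots\pi_{a_1}f_1\Pi,
\end{equation}
where the polynomials $f_i$ and the integers $a_i$ do not depend on $k$. We put $a_0=a_n=0$.

\begin{lemma}\label{lem:rational}
Let $V_0,\dots,V_N$ be real polynomials of degree at most $L$, bounded by $C_0$. Let $m,L\ge1$ and $D=m(N+1)L$. There is a rational function $\rho_\bV$ with
\[
\rho_\bV(\kappa)=\tr Q_k\big((h^iV_i)_i\big)^m\quad(k\ge2D),\qquad\rho_\bV(-\kappa)=\rho_{\check\bV}(\kappa),
\]
and $|\rho_\bV(\kappa)|\le C^D$ for all complex $|\kappa|\ge4D$. Here $C$ depends only on $d$, $N$ and $C_0$.
\end{lemma}

\begin{proof}
Consider first the normalized trace $\Theta_{\mathbf a}$ of a word \eqref{eq:word} with $\deg f_i\le L$, $\|f_i\|_\infty\le1$ and $nL\le D$. It vanishes unless $|a_i-a_{i-1}|\le L$ for all $i$. In that case, for $k\ge2D$, we have on the range of $f_i\pi_{a_{i-1}}$
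\begin{equation}\label{eq:lagr}
\pi_{a_i}=\prod_{|b-a_{i-1}|\le L,\ b\ne a_i}\frac{A^2-(\kappa+b)^2}{(a_i-b)(2\kappa+a_i+b)},
\end{equation}
where $|a_i|,|b|\le D$. If $\mathcal D$ is a fixed differential operator, then $\tr(\Pi\mathcal D\Pi)$ is a polynomial in $\kappa^2$. Indeed, $\mathcal D$ may be replaced by its average over $O(d)$, which is an invariant differential operator and hence a polynomial in $A^2$. Inserting \eqref{eq:lagr} and expanding the numerators, we see that $\Theta_{\mathbf a}$ is rational in $\kappa$. Since \eqref{eq:lagr} is unchanged when $\kappa$ and all the integers change sign,
\begin{equation}\label{eq:refl}
\Theta_{\mathbf a}(-\kappa)=\Theta_{-\mathbf a}(\kappa).
\end{equation}

Clearly $|\Theta_{\mathbf a}|\le1$ at the points $k\ge2D$, so $\Theta_{\mathbf a}$ is bounded at infinity. Consequently its product with the at most $2D$ factors $1+h(a_i+b)$ is a polynomial in $h$ of degree at most $2D$. This polynomial is bounded by $C^D$ at the nodes $h_k=1/(2k+2\nu)$, $2D\le k\le4D$. We have $|h_k-h_{k'}|\ge c|k-k'|D^{-2}$. Thus, for $|h|\le1/(8D)$, the Lagrange basis polynomials are bounded by $(CD)^{2D}/(i!(2D-i)!)\le C_1^D$. It follows that $|\Theta_{\mathbf a}|\le C^D$ for $|\kappa|\ge4D$.

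Now insert $1=\sum_a\pi_a$ between all multiplications in $Q_k^m$. By (a), we obtain at most $C^m(2L+1)^{m(N+1)}\le C_1^D$ words in the $V_i$. The coefficient of each is a product of at most $Cm$ factors. Each factor is a bounded constant, $h$, $a^{-1}$ or $(1+h(a+b))^{-1}$, with $|a|,|b|\le D$. This gives rationality and the bound. By (c), the coefficients are invariant under $(h,a,V_i)\mapsto(-h,-a,(-1)^iV_i)$. Together with \eqref{eq:refl}, this gives the symmetry.
\end{proof}

The next lemma plays the role of the interpolation and Bernstein inequalities in \cite{CGV}. It is proved in Appendix \ref{app:sampling}.

\begin{lemma}\label{lem:sampling}
Let $D\ge2$, and let $\rho$ be holomorphic on $\{|\kappa|>D\}$. Suppose that $|\rho|\le e^D$ on this set, and that $|\rho|\le1$ at its points in $\nu+\Z$. Then $|\rho(\kappa)|\le C$ for $|\kappa|\ge4D^2$, with an absolute constant $C$.
\end{lemma}

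\subsection{Dyadic increments}
The $\bv^j$, and their analogues for $\check\bV$, lie in a fixed ball of $L^\infty$. Choose $K\ge1$ such that $\|Q_k(\bv)\|\le K$ on this ball for all $k\ge1$. For $m\ge1$ let $p_m$ be the $m$-th Chebyshev polynomial of the interval $[-2K,2K]$, and put $\Psi_{m,k}(\bv)=\tr p_m(Q_k(\bv))$. With $n=\lfloor s\rfloor$, define
\[
\delta_j=2^{j(s-n-1)}+\sum_{i=0}^N2^{j(s-i)}\Big(\|(\cS_{j+1}-\cS_j)V_i\|_2+2^{-j(n+1)}\|\cS_jV_i\|_{H^{n+1}}\Big).
\]
Since $n+1>s$, Jackson's inequality shows that $(\delta_j)$ is bounded. If $s$ is an integer, then $V_i\in H^{s-i}$, and Parseval's identity shows that $(\delta_j)\in\ell^2$.

\begin{lemma}\label{lem:dyadic}
If $2^jh\le1$, then $|\Psi_{m,k}(\bv^{j+1})-\Psi_{m,k}(\bv^j)|\le Cm^C4^{-js}\delta_j^2$. The same holds for $\check\bV$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_{m,k}$. We first claim that on the above ball the differentials of order $2\le l\le n+2$ satisfy
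\begin{equation}\label{eq:diff}
|\Psi^{(l)}(\bv)[u_1,\dots,u_l]|\le Cm^C\|u_1\|_2\|u_2\|_2\prod_{i>2}\|u_i\|_\infty .
\end{equation}
By the addition theorem, $\|\pi_au\|_{S_2}^2=d_{k+a}\|u\|_2^2$. So the compression of $u$ to $\cE_k$ has Hilbert--Schmidt norm at most $C(kd_k)^{1/2}\|u\|_2$. All terms of $Q_k$ except the linear term (b) carry a factor $h$, which compensates for the extra $k$. Hence, by (a) and H\"older's inequality, the differentials of $Q_k$ satisfy
\begin{align*}
\|d^lQ_k[u_1,\dots,u_l]\|_{S_2}&\le Cd_k^{1/2}\|u_1\|_2\prod_{i>1}\|u_i\|_\infty,\\
\|d^lQ_k[u_1,\dots,u_l]\|_{S_1}&\le Cd_k\|u_1\|_2\|u_2\|_2\prod_{i>2}\|u_i\|_\infty\qquad(l\ge2),
\end{align*}
and their operator norms are at most $C\prod_i\|u_i\|_\infty$. Duhamel's formula now gives \eqref{eq:diff} for $\tr e^{\ii tQ_k}$, with $(1+|t|)^l$ in place of $m^C$. Multiply $p_m$ by a cutoff supported in $(-2K,2K)$ and equal to $1$ near $[-K,K]$, and use Fourier inversion. This proves \eqref{eq:diff}.

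Let $\bv=\bv^j$ and $u=\bv^{j+1}-\bv^j$. Since $h\le2^{-j}$, the definition of $\delta_j$ and Bernstein's inequality give
\[
\|u\|_2\le2^{-js}\delta_j,\qquad2^{-j(n+1)}(1+\|\bv\|_{H^{n+1}})\le2^{-js}\delta_j,\qquad\|\bv\|_{W^{n,\infty}}\le C .
\]
By \eqref{eq:diff} and Taylor's formula, it remains to estimate $\Psi'(\bv)[u]$.

The rotation fields $X$ preserve each $\cH_l$, and $\Delta_\Sp=-\sum X^2$. As $u$ contains only degrees greater than $2^j$, iterating $u=-\sum X(X\Delta_\Sp^{-1}u)$ gives
\[
u=\sum_{|I|=n+1}X^Iu_I,\qquad\|u_I\|_2\le C2^{-j(n+1)}\|u\|_2 .
\]
The function $\Psi$ is rotation invariant, so
\[
\Psi^{(l+1)}(\bv)[X\bv,u_1,\dots,u_l]+\sum_i\Psi^{(l)}(\bv)[u_1,\dots,Xu_i,\dots,u_l]=0 .
\]
Using this $n+1$ times, we write $\Psi'(\bv)[X^Iu_I]$ as a sum of terms
\[
\pm\Psi^{(l+1)}(\bv)[u_I,X^{I_1}\bv,\dots,X^{I_l}\bv],\qquad|I_i|\ge1,\quad\textstyle\sum_i|I_i|=n+1 .
\]
If $l\ge2$, all the $X^{I_i}\bv$ are bounded in $L^\infty$. If $l=1$, we use the $H^{n+1}$ norm. Thus
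\[
|\Psi'(\bv)[u]|\le Cm^C2^{-j(n+1)}\|u\|_2(1+\|\bv\|_{H^{n+1}})\le Cm^C4^{-js}\delta_j^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}
Put $r_{m,j}(k)=\Psi_{m,k}(\bv^{j+1})-\Psi_{m,k}(\bv^j)$ for $j\ge0$, and $r_{m,-1}(k)=\Psi_{m,k}(\bv^0)$, $\delta_{-1}=1$. Let $\epsilon_{m,j}=Cm^C4^{-js}\delta_j^2$ be the bound of Lemma \ref{lem:dyadic}, which is trivial for $j=-1$. Let $D=C_1m2^j$ with $C_1$ large.

By Lemma \ref{lem:rational}, $r_{m,j}$ agrees for $\kappa>D$ with a rational function $\rho$. It satisfies $|\rho|\le e^D\epsilon_{m,j}$ on $\{|\kappa|>D\}$, because the coefficients of $p_m$ are at most $C^m$ and $\epsilon_{m,j}\ge c4^{-j(n+1)}$. Lemma \ref{lem:dyadic} gives $|\rho|\le\epsilon_{m,j}$ at the positive points of $\nu+\Z$ in this set. Applied to $\check\bV$, it gives the same bound at the negative ones, since $2\nu\in\Z$. By Lemma \ref{lem:sampling} and Cauchy's estimates,
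\[
\rho=\sum_{\ell\ge0}c_\ell(m,j)h^\ell,\qquad|c_\ell(m,j)|\le C\epsilon_{m,j}(8D^2)^\ell .
\]
We deduce that, whenever $2^jh\le1$,
\begin{equation}\label{eq:rem}
\Big|r_{m,j}(k)-\sum_{\ell=0}^Nc_\ell(m,j)h^\ell\Big|\le Cm^C4^{-js}\delta_j^2\min\big\{(4^jh)^{N+1},(4^jh)^N\big\}.
\end{equation}
For $16D^2h\le1$ this follows from the convergent series. Otherwise we bound each term on the left separately, using Lemma \ref{lem:dyadic} for the first.

For $\ell\le N$ define $\beta_\ell(p_m)=\sum_{j\ge-1}c_\ell(m,j)$. The terms are at most $Cm^C4^{j(\ell-s)}\delta_j^2$, so the series converges, also when $\ell=s$, and $|\beta_\ell(p_m)|\le Cm^C$. Now $\Psi_{m,k}(\bv^J)=\sum_{j<J}r_{m,j}(k)$. For large $k$ and $j\ge J$ we have $4^jh\ge1$, so that \eqref{eq:rem} holds with $r_{m,j}(k)$ deleted. Summing over $j$,
\[
\Big|\Psi_{m,k}(\bv^J)-\sum_{\ell=0}^N\beta_\ell(p_m)h^\ell\Big|\le Cm^Ch^s\sum_j\delta_j^2\min\big\{(4^jh)^{1-\alpha},(4^jh)^{-\alpha}\big\}.
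\]
The last sum is bounded if $0<\alpha<1$, because $(\delta_j)$ is bounded. It is bounded if $\alpha=1$, because then $(\delta_j)\in\ell^2$. If $\alpha=0$ it tends to zero, by dominated convergence.

A smooth $\varphi$ has an expansion $\varphi_0+\sum_{m\ge1}\varphi_mp_m$ on $[-2K,2K]$, with $\varphi_m=O(m^{-\infty})$. Setting $\beta_\ell(\varphi)=\delta_{\ell0}\varphi_0+\sum_m\varphi_m\beta_\ell(p_m)$ defines compactly supported distributions, and Proposition \ref{prop:red} gives \eqref{eq:exp}.

Each $c_\ell(m,j)$ has the parity \eqref{eq:parity}, by Lemma \ref{lem:rational}. The coefficients of an asymptotic expansion are unique, so to study $\beta_\ell$ we may take $N=s=\ell$. Each $c_\ell(m,j)$ is then continuous in $(V_0,\dots,V_\ell)\in\prod_iC^{\ell-i}$, and so is $(\delta_j)\in\ell^2$. All constants are locally uniform. Hence $\beta_\ell(\varphi)$ is continuous.

For sharpness take $\varphi(x)=x$ and a radial potential with $0\le q\le C(1-r)^s$, $s>0$. Applying \eqref{eq:green} to a homogeneous harmonic polynomial gives
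\[
x_{k,j}=h^{-1}\int_0^1q(r)r^{2k+d-1}dr+O(h^{2s}).
\]
For $q=(1-r)^{N+\alpha}$, $\alpha>0$, this is asymptotic to $\Gamma(N+\alpha+1)h^{N+\alpha}$. For $q=(1-r)^N(2+\sin\log(1-r))$, which is of class $C^{N-1,1}$ near $\Sp$, it gives
\[
h^{-N}x_{k,j}=2\,N!+\im\big(\Gamma(N+1+\ii)h^{\ii}\big)+o(1),
\]
which is bounded and has no limit.\qed

\section{Berezin symbols to all orders}\label{sec:all}

Given a frame, put $\zeta=x\cdot z$ and $y_j=x\cdot e_j$ for $x\in\Sp$. Let $\psi_k=\zeta^k/\|\zeta^k\|\in\cH_k$ be the coherent state. The Berezin symbol of an operator $X$ on $\cH_k$ is the function $\fS_X=(X\psi_k,\psi_k)$ on $\cO$. By Schur's lemma,
\begin{equation}\label{eq:schur}
\tr X=\int_\cO\fS_X .
\end{equation}
On $\mathcal M$, let $\pi_a$ be the spectral projector onto $\ker(E-a)$.

\begin{lemma}\label{lem:symbol}
For large $k$, the Berezin symbol of the word \eqref{eq:word} is
\[
\big\langle(B^{-1}f_n^\sharp B)\,\pi_{a_{n-1}}\cdots\pi_{a_1}(B^{-1}f_1^\sharp B)\big\rangle .
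\]
\end{lemma}

\begin{proof}
Let $u\in\mathbb C[e^{\pm\ii\theta},y]$. Then $Bu$ and $B^{-1}u$ are finite sums, rational in $h$ and regular at $h=0$. Let $\iota u$ be the function on $\Sp$ obtained from $e^{\ii k\theta}Bu$ by replacing $e^{\ii\theta}$ with $\zeta$. For large $k$ it is a polynomial in $\zeta$ and $y$.

On such polynomials the Euclidean Laplacian is $\Delta_y$, since $z\cdot z=z\cdot e_j=0$. If $P(\zeta,y)$ is homogeneous of degree $l$, we therefore have $A^2P=(l+\nu)^2P-\Delta_yP$ on $\Sp$. Suppose that $Eu=au$, and write $Bu=\sum_jc_j\Delta_y^ju$. The definition of $B$ says that
\[
\big((\kappa+a-2j)^2-(\kappa+a)^2\big)c_j=c_{j-1}.
\]
Hence $A^2\iota u=(\kappa+a)^2\iota u$, that is, $\iota u\in\cH_{k+a}$. So $\iota$ intertwines the two projectors called $\pi_a$.

On $\Sp$ we have $x=\frac12(\zeta\bar z+\bar\zeta z)+\sum_jy_je_j$ and $\bar\zeta=(1-|y|^2)/\zeta$. Replacing $e^{\ii\theta}$ with $\zeta$ therefore turns $f^\sharp$ into $f$, for every polynomial $f$. Thus $f\,\iota u=\iota(B^{-1}f^\sharp Bu)$.

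Finally, $\iota1=\zeta^k$. For a multi-index $I\neq0$, the function $\iota(e^{-\ii|I|\theta}y^I)$ is orthogonal to $\zeta^k$, because it has a different weight under the rotations of the plane of $\xi$ and $\eta$.
\end{proof}

In the notation of Section \ref{sec:defQ}, consider the formal series in $\ve$
\[
R_\lambda=(1-\Pi)(E-\ve\lambda)^{-1},\qquad\mathcal W=\Pi(1+TR_\lambda)^{-1},\qquad F_\ve(\lambda)=\mathcal W\sigma(0)\Pi .
\]
Their coefficients are polynomials in $\lambda$. The next lemma is a form of Lagrange inversion for the Schur complement $F_\ve$.

\begin{lemma}\label{lem:inversion}
For every polynomial $\varphi$ and every constant $c$,
\[
\tr\varphi\Big(\sum_n\ve^nQ^{(n)}\Big)=\tr\sum_{p\ge0}\frac1{p!}\partial_\lambda^p\big[\varphi(\lambda)(1-\partial_\lambda F_\ve)(F_\ve-c)^p\big]_{\lambda=c}.
\]
The operator under the trace on the right does not depend on $c$.
\end{lemma}

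\begin{proof}
From $\mathcal W=\Pi-\mathcal WTR_\lambda$ we get $\mathcal W(E+T-\ve\lambda)=\ve(F_\ve-\lambda)\Pi$. Composing on the right with $\Omega$ gives
\[
\lambda-F_\ve(\lambda)=\mathcal W\Omega\,(\lambda-M/\ve).
\]
The series $\mathcal W\Omega=1+O(\ve)$ and its inverse have polynomial coefficients. Take the trace of the logarithmic derivative in $\lambda$, expanding at $\lambda=\infty$ in each order in $\ve$. We find that $\tr\varphi(M/\ve)$ is the normalized trace of the coefficient of $\lambda^{-1}$ in $\varphi(\lambda)(1-\partial_\lambda F_\ve)(\lambda-F_\ve)^{-1}$. This coefficient is the operator in the statement, because $(\lambda-F_\ve)^{-1}=\sum_p(F_\ve-c)^p(\lambda-c)^{-p-1}$. Finally, $M/\ve$ is conjugate to $\sum_n\ve^nQ^{(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We first analyze the right side of \eqref{eq:all}. Give the weight $2i+l$ to $h^iX$ when the operator $X$ changes the degree in $y$ by $l$. All the operators in \eqref{eq:F} have components of nonnegative weight only, and those of $G_\lambda$ have weight at least $2$. Up to weight $2$ and higher, $B=e^{-h\Delta_y/2}$, and $e^{h\Delta_y/2}y_je^{-h\Delta_y/2}=y_j+h\partial_{y_j}$. Since $Z_j\gamma(\theta)=e^{-\ii\theta}e_j$, we obtain on $\ker E$
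\begin{equation}\label{eq:weight}
F-\hat q=\sum_j\Big((\bar Z_j\hat q)\,e^{-\ii\theta}y_j+(Z_j\hat q)\,e^{\ii\theta}h\partial_{y_j}\Big)+(\text{terms of weight}\ge2).
\end{equation}
The coefficient of $h^\ell$ in $\langle X\rangle$ comes from the component of $X$ of weight $2\ell$. So only $p\le2\ell$ and $n\le\ell$ contribute. In particular, each coefficient on the right of \eqref{eq:all} is continuous in the $V_i\in C^\infty(\Sp)$ and in $\varphi\in C^\infty(\R)$. The same is true of $\beta_\ell(\varphi)$, so we may assume that the $V_i$ and $\varphi$ are polynomials.

Fix $N$ and take $v_i=h^iV_i$. Let $\mathsf ef=e^{-\tau\sA}f$, and let $G^0$ be the Dirichlet inverse of $-\partial_\tau^2+\sA^2$ on $\R_+$. Its kernel is $(e^{-|\tau-\tau'|\sA}-e^{-(\tau+\tau')\sA})/(2\sA)$. By \eqref{eq:w}, $w=\mathsf ef-\ve^2G^0vw$. Differentiating at $\tau=0$ gives $\sigma(0)=\mathsf e^*v(1+\ve^2G^0v)^{-1}\mathsf e$. Hence
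\[
F_\ve(\lambda)=\sum_{n\ge0}(-1)^n\,\Pi\,\mathsf e^*v\big((\ve^2G^0+\ve\,\mathsf eR_\lambda\mathsf e^*)v\big)^n\mathsf e\,\Pi .
\]
For $\ve=h$ this is the expression \eqref{eq:F}, with the operators on the sphere in place of those on $\mathcal M$. In each order in $\ve$, the operator in Lemma \ref{lem:inversion} is a finite combination of words with coefficients analytic at $h=0$. We compute its trace by \eqref{eq:schur} and Lemma \ref{lem:symbol}, choosing $c=\hat q(g)$ at the frame $g$. By Proposition \ref{prop:red}, this proves \eqref{eq:all} modulo $h^{N+1}$, and $N$ is arbitrary.

Let $\mathfrak I\subset C^\infty(O(d))$ be the ideal generated by the $Z_j\hat q$ and $\bar Z_j\hat q$. In a term of weight $2\ell$ with $p$ factors $F-\hat q$, at least $2(p-\ell)$ of these have weight one. By \eqref{eq:weight},
\[
\beta_\ell(\varphi)=\sum_{i=0}^{2\ell}\int_{O(d)}\varphi^{(i)}(\hat q)\,\Gamma_i,\qquad\Gamma_i\in\mathfrak I^{2(i-\ell)}\ \text{ for }i>\ell .
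\]
If $Z$ is one of the $Z_j,\bar Z_j$ and $\phi\in\mathfrak I^{2(i-\ell)-1}$, then
\[
\int\varphi^{(i)}(\hat q)(Z\hat q)\,\phi=-\int\varphi^{(i-1)}(\hat q)\,Z\phi,\qquad Z\phi\in\mathfrak I^{2(i-1-\ell)}.
\]
Descending induction removes all the terms with $i>\ell$. For a constant potential $c>0$ we have $x_{k,j}=c-2ch+\cdots$, so the top term of $\beta_\ell(\varphi)$ is $(-2c)^\ell\varphi^{(\ell)}(c)/\ell!$.
\end{proof}

\section{Computation of $\beta_\ell$ for $\ell\le3$}\label{sec:four}

Let $\fR$ be the $*$-algebra of finite combinations of words with coefficients analytic at $h=0$. By Lemma \ref{lem:symbol}, the symbol of an element of $\fR$ is a polynomial in the frame, with coefficients analytic in $h$. Its expansion may therefore be differentiated.

For a function $u$ on $\cO$ we write $u_j=Z_ju$, $u_{\bar j}=\bar Z_ju$, $u_{i\bar j}=Z_i\bar Z_ju$, and so on. Repeated indices are summed, and $\Box=Z_j\bar Z_j$. The definition of the $Z_j$ gives
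\begin{equation}\label{eq:comm}
[Z_i,Z_j]=0,\qquad[\bar Z_j,Z_i]\in\big(\mathfrak{so}(2)\oplus\mathfrak{so}(d-2)\big)\otimes\mathbb C,\qquad[[\bar Z_j,Z_i],Z_j]=2(d-2)Z_i .
\end{equation}
In particular $[\bar Z_j,Z_i]$ annihilates functions on $\cO$.

\subsection{The trace of $\varphi(\Pi f\Pi)$}
We need the first terms of the calculus of \cite{U}. We derive them in our normalization.

\begin{lemma}\label{lem:star}
Put $\epsilon=1/(2k)$. Let $X,Y\in\fR$ have symbols $u,w$, and let $f$ be a polynomial with $b=\hat f$. Then
\begin{align}
\fS_{XY}&=uw+\epsilon\,u_jw_{\bar j}+\tfrac12\epsilon^2u_{ij}w_{\bar i\bar j}+O(\epsilon^3),\label{eq:star}\\
\fS_{\Pi f\Pi}&=b+\tfrac12\epsilon\,\Box b+\epsilon^2\big(\tfrac18\Box^2b-\tfrac d4\Box b\big)+O(\epsilon^3).\label{eq:mult}
\end{align}
\end{lemma}

\begin{proof}
Under the measure $|\psi_k|^2d\omega$, the variable $y$ has density proportional to $(1-|y|^2)^k$. So the moments of $y/\sqrt\epsilon$ are those of a standard Gaussian, up to $O(\epsilon)$.

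Decompose $\fS_{XY}=(Y\psi_k,X^*\psi_k)$ according to the weight $k-l$ under $SO(2)$. By the proof of Lemma \ref{lem:symbol}, boundedly many $l$ occur. The corresponding components of $Y\psi_k$ and $X^*\psi_k$ have the form $\Pi(\zeta^{k-l}P(y))/\|\zeta^k\|$, with $P$ homogeneous of degree $l$ and with bounded coefficients. Their norms are $O(\epsilon^{l/2})$, so the terms with $l\ge3$ contribute $O(\epsilon^3)$. The weight spaces with $l=1,2$ are spanned by
\[
Z_j\zeta^k=2k\zeta^{k-1}y_j,\qquad Z_iZ_j\zeta^k=2k\zeta^{k-2}\big(2(k-1)y_iy_j-\delta_{ij}(1-|y|^2)\big).
\]
The Gram matrices of the $Z_j\psi_k$ and of the $Z_iZ_j\psi_k$ are $\epsilon^{-1}\delta_{jj'}$ and $\epsilon^{-2}(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'}+O(\epsilon))$. Since $Z_j\bar\psi_k=0$, we have $(XZ_j\psi_k,\psi_k)=u_j$ and $(Y\psi_k,Z_j\psi_k)=w_{\bar j}$, and likewise for second derivatives. This proves \eqref{eq:star}.

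Next, $\Box|\zeta|^{2k}=4k^2|\zeta|^{2k-2}-4k(k+\nu)|\zeta|^{2k}$, and the left side has integral zero over $\Sp$. Hence the symbols $u^{(k)}=\int f|\psi_k|^2$ satisfy $\Box u^{(k)}=4k(k+\nu)(u^{(k-1)}-u^{(k)})$. They tend to $b$, and comparing powers of $\epsilon$ gives \eqref{eq:mult}.
\end{proof}

\begin{lemma}\label{lem:toeplitz}
For real polynomials $f$ and $\varphi$, with $b=\hat f$,
\[
\tr\varphi(\Pi f\Pi)=\int_\cO\varphi(b)+h^2\int_\cO\varphi''(b)\,\cC(b,b)+O(h^3).
\]
\end{lemma}

\begin{proof}
It suffices to treat $\varphi(x)=e^{tx}$ as a formal series in $t$. Let $u=\fS_{\Pi f\Pi}$ and
\begin{gather*}
\mathsf g=u_ju_{\bar j},\qquad\mathsf L=\Box u,\qquad\mathsf J=\re(\mathsf L_ju_{\bar j}),\qquad\mathsf P=u_{i\bar j}u_{\bar i}u_j,\\
\mathsf R=\re(u_{ij}u_{\bar i}u_{\bar j}),\qquad\mathsf H=\sum|u_{ij}|^2,\qquad\mathsf H'=\sum|u_{i\bar j}|^2 .
\end{gather*}
If $e^\Phi$ is the symbol of $e^{t\Pi f\Pi}$, then \eqref{eq:star} gives
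\[
\partial_t\Phi=u+\epsilon u_j\Phi_{\bar j}+\tfrac12\epsilon^2u_{ij}(\Phi_{\bar i\bar j}+\Phi_{\bar i}\Phi_{\bar j}),
\]
where here and below we omit $O(\epsilon^3)$. Write $[\phi]=\int_\cO e^{tu}\phi$. Solving for $\Phi$, we find
\[
\tr e^{t\Pi f\Pi}=\Big[1+\epsilon\frac{t^2}2\mathsf g+\epsilon^2\Big(\frac{t^4}8\mathsf g^2+\frac{t^3}6(\mathsf P+2\mathsf R)+\frac{t^2}4\mathsf H\Big)\Big].
\]
Integration by parts on $O(d)$ gives $t[u_j\phi]=-[Z_j\phi]$ and its conjugate. With \eqref{eq:comm}, this yields
\begin{gather*}
t[\mathsf g]=-[\mathsf L],\qquad t[\mathsf J]=-[\Box\mathsf L],\qquad t[\mathsf L\mathsf g]=-[\mathsf L^2+\mathsf J],\qquad t[\mathsf g^2]=-[\mathsf L\mathsf g+\mathsf P+\mathsf R],\\
t[\mathsf P]=-[\mathsf J+\mathsf H'],\qquad t[\mathsf R]=-[\mathsf J+\mathsf H+2(d-2)\mathsf g].
\end{gather*}
Therefore
\[
\tr e^{t\Pi f\Pi}=\Big[1-\frac{\epsilon t}2\mathsf L\Big]+\epsilon^2t^2\Big[\frac{\mathsf L^2-\mathsf J}8+\frac{\mathsf H-\mathsf H'}{24}-\frac{5(d-2)}{12}\mathsf g\Big].
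\]
Now substitute \eqref{eq:mult}, and let all the notation refer to $b$ in place of $u$. The first bracket becomes
\[
\Big[1-\epsilon^2\Big(\frac{dt}4\mathsf L+\frac t8\Box\mathsf L+\frac{t^2}8\mathsf L^2\Big)\Big]=[1]+\epsilon^2t^2\Big[\frac d4\mathsf g-\frac{\mathsf L^2-\mathsf J}8\Big].
\]
The total is $[1]+\epsilon^2t^2[\cC(b,b)]$, and $\epsilon^2=h^2+O(h^3)$.
\end{proof}

\subsection{Averaging and the proof of Theorem \ref{thm:four}}
By continuity we may assume that $V_0,\dots,V_3$ and $\varphi$ are polynomials, that $V_i=0$ for $i>3$, and that $q$ is smooth. Such data are realized by a potential supported in a thin collar of $\Sp$, for which $-\Delta+q$ is positive by Poincar\'e's inequality.

Then $S=\Lambda_q-\Lambda_0$ is a classical pseudodifferential operator of order $-1$ \cite[Theorem 1.2]{PUV}. We apply the averaging method \cite{W,G}, as in \cite[Section 3]{PUV}. Let $S^{(a)}=\sum_l\Pi_{l+a}S\Pi_l$. By Egorov's theorem, $\Xi=\sum_{a\ne0}S^{(a)}/a$ is a skew-adjoint pseudodifferential operator of order $-1$, and $[\Xi,\Lambda_0]=S^{(0)}-S$. Modulo order $-5$, conjugation by $e^\Xi$ takes $\Lambda_q$ to $\Lambda_0+S^{(0)}+\frac12[\Xi,S+S^{(0)}]$. A second conjugation replaces the last term by its average, which is $-\Pi SRS\Pi$ on $\cH_k$.

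Put $f=\sum_ih^iV_i$ and $\tilde\sigma=\sigma_0(0)+h^2\sigma_1(0)$. By \eqref{eq:approxDN} with $N=4$, $S\Pi=h\tilde\sigma\Pi+O(h^5)$. The min-max principle now shows that the $x_{k,j}$ are, up to $O(h^4)$, the eigenvalues of
\[
\Pi f\Pi+hY,\qquad Y=h\Pi\sigma_1(0)\Pi-\Pi\tilde\sigma R\tilde\sigma\Pi\in\fR .
\]

Write $\equiv$ for equality up to $O(h^3)$ and up to terms of order $h^2$ that involve no $V_i$ other than $V_0$. From \eqref{eq:sigma},
\[
\pi_a\sigma_0(0)\Pi=\sum_i\frac{h^i\pi_aV_i\Pi}{(1+ha)^{i+1}},\qquad\Pi\sigma_1\Pi=-\sum_j\partial_\tau^j\,\Pi\sigma_0^2\Pi .
\]
With $f_a=f-ha(V_0+2hV_1)$, this gives
\[
Y\equiv-h\Pi(V_0^2+4hV_0V_1)\Pi-\sum_{a\ne0}\frac1a\Pi f_a\pi_af_a\Pi .
\]

Let $c_a(f)$ be the Fourier coefficients of $f\circ\gamma$. By Lemma \ref{lem:symbol}, the symbol of $\Pi f\pi_a\tilde f\Pi$ is $c_{-a}(f)c_a(\tilde f)+O(h)$. For the next term we use
\[
B^{-1}f^\sharp B=f^\sharp+\tfrac h2(\Delta_yf^\sharp)+h\nabla_yf^\sharp\cdot\nabla_y+O(h^2).
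\]
Since $e^{-\ii\theta}z=\gamma+\ii\gamma'$, the value of $\Delta_yf^\sharp$ at $y=0$ is $\phi-\ii(d-2)\partial_\theta(f\circ\gamma)$, for a real function $\phi(\theta)$ with Fourier coefficients $\phi_a$. Hence
\[
\fS_{\Pi f\pi_af\Pi}=|c_a(f)|^2+h\re\big(\phi_{-a}c_a(f)\big)+h|n_{a-1}(f)|^2+O(h^2).
\]
The first two terms are even in $a$, so they disappear when summed against $1/a$. With Parseval's identity we obtain
\begin{align*}
\fS_Y&\equiv-h\widehat{V_0^2}-4h^2\widehat{V_0V_1}+hW(f,f)+2h\big(\widehat{V_0^2}-b_0^2\big)+6h^2\big(\widehat{V_0V_1}-b_0b_1\big)\\
&\equiv h(b_2-\hat V_2)+h^2(b_3-\hat V_3).
\end{align*}

In particular $\fS_Y=O(h)$. By \eqref{eq:star}, a product in $\fR$ with two factors $Y$ has symbol $O(h^2)$. Thus
\[
\tr\varphi(\Pi f\Pi+hY)=\tr\varphi(\Pi f\Pi)+h\tr\big(\varphi'(\Pi f\Pi)Y\big)+O(h^4).
\]
By Lemmas \ref{lem:star} and \ref{lem:toeplitz}, this equals
\[
\int_\cO\Big\{\varphi(b_0+hb_1+h^2b_2+h^3b_3)+h^2\varphi''(b_0+hb_1)\,\cC(b_0+hb_1,b_0+hb_1)\Big\}+h^3\varrho+O(h^4),
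\]
where $\varrho$ depends only on $V_0$ and $\varphi$. When $V_1=V_3=0$, the integral is even in $h$, and $\beta_3=0$ by \eqref{eq:parity}. So $\varrho=0$, and expanding in $h$ proves the theorem.\qed

\subsection{Proof of Corollary \ref{cor:schr}}
Let $q(r\omega)=r^{-2}U(\omega)$ in a thin collar of $\Sp$, and $q=0$ elsewhere. Then $V=U$ for small $t$. For $f$ in the spectral subspace of the $k$-th cluster of $A^2+U$, apply \eqref{eq:cyl} and \eqref{eq:green} to a cutoff of $e^{-t\sqrt{A^2+U}}f$. This gives
\[
(\Lambda_q+\nu)f=\sqrt{A^2+U}\,f+O(e^{-ck})\|f\|.
\]
By Lemma \ref{lem:quasi}, $\kappa^2+\tilde x_{k,j}=(\kappa+hx_{k,j})^2+O(h^\infty)$, that is,
\[
\tilde x_{k,j}=x_{k,j}+h^2x_{k,j}^2+O(h^\infty).
\]
Expand $\varphi(x+h^2x^2)$ in powers of $h^2$ and apply Theorems \ref{thm:exp} and \ref{thm:four}. Odd powers are absent because $\check\bV=\bV$.\qed

\appendix

\section{Proof of Lemma \ref{lem:sampling}}\label{app:sampling}

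Let $x\notin\nu+\Z$ be real, with $|x|\ge4D$. We integrate
\[
\frac{\rho(x+w)}{\sin\pi(x+w-\nu)}\,\frac{\sin w}{w^2}\,e^{-w^2/D}
\]
over the boundary of a rectangle around $0$. Its horizontal sides are $\im w=\pm D$. Its vertical sides satisfy $D\le|\re w|\le D+1$ and $x+\re w-\nu\in\frac12+\Z$. On the boundary, the integrand is at most
\[
C|w|^{-2}\exp\big(D+(2-\pi)|\im w|-(\re w)^2/D\big)\le C|w|^{-2},
\]
so the integral is bounded. The residue at $0$ is $\rho(x)/\sin\pi(x-\nu)$. At the other poles, $w_n\in\nu-x+\Z$, the residues are at most $\min(|w_n|^{-1},|w_n|^{-2})$. Since $|\sin\pi(x-\nu)|\le\min(1,\pi|w_n|)$, we conclude that $|\rho(x)|\le C$.

The function $\rho(4D/u)$ is holomorphic in the unit disc, the singularity at $0$ being removable. It is bounded by $e^D$, and by $C\ge1$ on the real diameter. In either half-disc, the harmonic measure of the arc seen from $u$ is $\frac2\pi\big|\arg\frac{1+u}{1-u}\big|\le2|u|$. The two-constants theorem gives $|\rho(4D/u)|\le Ce^{2D|u|}$, which is bounded for $|u|\le1/D$.\qed

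\section{Proof of Proposition \ref{prop:clusters}}\label{app:clusters}

Taking $u=\cP f$ in \eqref{eq:green} gives $\Lambda_q-\Lambda_0=\cP^*(q-q\mathcal R_qq)\cP$. This operator is bounded and self-adjoint, and
\[
\Lambda_0-C(2\Lambda_0+d)^{-1}\le\Lambda_q\le\Lambda_0+C(2\Lambda_0+d)^{-1}.
\]
The outer operators have the eigenvalues $k\mp C/(2k+d)$, with multiplicity $d_k$. The min-max principle gives the result.\qed

\end{document}
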